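# A Short Proof of the Special Lagrangian and Coassociative Embedding Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant proved that a closed, oriented, real analytic Riemannian 3-manifold is the fixed locus of a real structure on some Calabi–Yau 3-fold. He also proved that a 4-manifold of the same kind with trivial bundle of self-dual 2-forms is the fixed locus of an anti-$G_2$ involution of some $G_2$-manifold. This article derives both theorems from one argument, which uses the Cauchy–Kovalevskaya theorem twice and needs no exterior differential systems. The two cases differ only in an explicit initial condition and the dimension of a stabilizer.

## 0. Introduction

### 0.0. Calibrated embeddings

A *calibration* on a Riemannian manifold is a closed $p$-form whose value on each orthonormal $p$-tuple is at most 1. An oriented submanifold is *calibrated* if this form restricts to its volume form [HL]. Calabi–Yau 3-folds and $G_2$-manifolds carry natural calibrations, and one may ask which metrics occur on their calibrated submanifolds.

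Bryant [Br2] showed that in the special Lagrangian and coassociative cases every real analytic metric on a closed oriented manifold occurs, subject to a topological hypothesis in the second case. These are Theorems 1 and 2 below. His proof computes the polar spaces of a differential ideal, verifies Cartan's test, and applies the Cartan–Kähler theorem three times, each time inside a specially constructed restraining manifold. Robles and Salur [RS] adapted the method to associative and Cayley submanifolds.

In the special Lagrangian case one can instead complexify the given manifold $L$. Matessi [Ma] did this for coordinate patches and tori. Doicu [Do] did it for closed oriented $L$ with zero Euler characteristic, by solving a complex Monge–Ampère equation. Neither argument addresses the coassociative case.

The proof given here builds the ambient structure on $L\times\mathbb R^3$ and never has to solve an overdetermined system. It rests on two observations.

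1. In codimension two, the restrictions of the defining forms satisfy no algebraic relations. So suitable closed forms on $L\times\mathbb R$ can simply be written down, and a determined equation extends them to $L\times\mathbb R^2$.
2. In codimension one there are relations, but they need not be imposed. After taking a product with a circle or a 2-torus, one has a single closed 4-form in an open orbit. A determined equation extends it to a Spin(7)-structure, and the added factor then splits off.

Several ingredients are borrowed. The reference structures on $L\times\mathbb R^3$, the analytic frames, and the use of uniqueness to obtain the involution come from [Br2]. The equation in the second observation is Hitchin's [Hi], and analytic extension from hypersurfaces was established in [CS] and [Br4]; see also [Co]. The reduction of that extension problem to Spin(7) by adding circles is due to Stock [St]. I include a direct proof of it and use none of these existence theorems. The contribution of this article is to obtain the hypersurface data from the first observation, and so to reduce both theorems to one short argument.

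Throughout, *analytic* means real analytic, $e^{ij}=e^i\wedge e^j$ and so on, and $\iota_v$ is contraction with $v$.

### 0.1. The special Lagrangian case

On a vector space with coframe $e^1,e^2,e^3,dy^1,dy^2,dy^3$, put

$$\omega_0=\sum_j e^j\wedge dy^j,\qquad \Upsilon_0=(e^1+i\,dy^1)\wedge(e^2+i\,dy^2)\wedge(e^3+i\,dy^3).\tag{1}$$

An *SU(3)-structure* on a 6-manifold is a pair $(\omega,\Upsilon)$ that takes this form in some coframe at each point. Such coframes are orthonormal for a well-defined metric. The structure is *Calabi–Yau* if both forms are closed, and the submanifolds calibrated by $\operatorname{Re}\Upsilon$ are then *special Lagrangian*. A *real structure* is an involution $r$ with $r^*\omega=-\omega$ and $r^*\Upsilon=\overline\Upsilon$.

### 0.2. The coassociative case

Adjoin a covector $e^0$ to the coframe and put

$$\Omega_1=e^{01}+e^{23},\qquad \Omega_2=e^{02}+e^{31},\qquad \Omega_3=e^{03}+e^{12},\tag{2}$$

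$$\begin{aligned}\phi_0&=dy^{123}-dy^1\wedge\Omega_1-dy^2\wedge\Omega_2-dy^3\wedge\Omega_3,\\ \psi_0&=e^{0123}-dy^{23}\wedge\Omega_1-dy^{31}\wedge\Omega_2-dy^{12}\wedge\Omega_3.\end{aligned}\tag{3}$$

A *$G_2$-structure* on a 7-manifold is a pair $(\phi,\psi)$ that takes this form at each point. It determines a metric and an orientation, for which $\psi=*\phi$. If both forms are closed one has a *$G_2$-manifold*, and the submanifolds calibrated by $\psi$ are *coassociative*. An involution $r$ is *anti-$G_2$* if $r^*\phi=-\phi$.

From now on, a *structure* is a pair $\Phi=(\Phi_1,\Phi_2)$ of either kind. For an involution $r$ and any pair of forms, set

$$r^\#\Phi=\bigl(-r^*\Phi_1,\ \overline{r^*\Phi_2}\bigr).$$

If $r^\#\Phi=\Phi$ for a closed structure $\Phi$, then $r$ is a real structure or an anti-$G_2$ involution, according to the case.

### 0.3. Cayley forms

A *Cayley form* on an 8-manifold is a 4-form that is linearly equivalent at each point to $d\theta\wedge\phi_0+\psi_0$. Three classical facts will be used.

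- **(C1)** The stabilizer of $d\theta\wedge\phi_0+\psi_0$ in $GL(8,\mathbb R)$ is $\mathrm{Spin}(7)\subset SO(8)$, so a Cayley form determines a metric. This group is transitive on orthonormal pairs of vectors [Br1].
- **(C2)** The stabilizer of $\psi_0$ in $GL(7,\mathbb R)$ is $\pm G_2$, where $G_2\subset SO(7)$ is the 14-dimensional stabilizer of $\phi_0$ [Br3, §2].
- **(C3)** A closed Cayley form is parallel for its metric [Fe], [Br1].

Let $\Theta$ be a Cayley form and $H$ a tangent hyperplane with unit normal $\nu$. Put $\alpha=\Theta|_H$ and $\beta=(\iota_\nu\Theta)|_H$. By (C1), an isometry of $H$ with $\mathbb R^7$ identifies $(\beta,\alpha)$ with $(\phi_0,\psi_0)$. This has two consequences.

**(a)** By (C2), $\alpha$ determines the metric on $H$, and the stabilizer of $\alpha$ in $GL^+(H)$ fixes $\beta$. The orbit of $\alpha$ is open, since $49-14=\binom74$.

**(b)** The map $\xi\mapsto\xi\wedge\beta$ is injective on $H^*$. Indeed, by (C1) it suffices to note that $dy^1\wedge\phi_0\ne0$.

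Now let $\Phi$ be a structure on a manifold $M$. Let $T$ be a circle with coordinate $\theta$ in the $G_2$ case, and a 2-torus with coordinates $\theta,\theta'$ in the SU(3) case. On $M\times T$ define

$$\begin{aligned}\Theta[\phi,\psi]&=d\theta\wedge\phi+\psi,\\ \Theta[\omega,\Upsilon]&=-d\theta\wedge(d\theta'\wedge\omega+\operatorname{Im}\Upsilon)+d\theta'\wedge\operatorname{Re}\Upsilon+\tfrac12\omega^2.\end{aligned}$$

Both are Cayley forms. For the second, put $e^0=d\theta'$ in the identities

$$\phi_0=-e^0\wedge\omega_0-\operatorname{Im}\Upsilon_0,\qquad \psi_0=e^0\wedge\operatorname{Re}\Upsilon_0+\tfrac12\omega_0^2.$$

The metric of $\Theta[\Phi]$ is the product of the metric of $\Phi$ with the standard metric on $T$. The form $\Theta[\Phi]$ determines $\Phi$, and it is closed exactly when $\Phi$ is. Extend any involution $r$ of $M$ to $M\times T$ by $\theta\mapsto-\theta$ and $\theta'\mapsto\theta'$. Then

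$$r^*\Theta[\Phi]=\Theta[r^\#\Phi].\tag{4}$$

**Lemma 1.** *Let $\Theta$ be a $T$-invariant Cayley form on $M\times T$. Suppose that, for each coordinate $\vartheta$ on $T$, the 1-form dual to $\partial_\vartheta$ in the metric of $\Theta$ is $d\vartheta$. Then $\Theta=\Theta[\Phi]$ for a structure $\Phi$ on $M$.*

*Proof.* At a given point, choose a linear isomorphism carrying $\Theta$ to the model. The vectors $\partial_\vartheta$ are orthonormal, so by (C1) it can be chosen to carry them to the corresponding model vectors. Being an isometry, it then carries their orthogonal complement $TM$ to the model $\mathbb R^6$ or $\mathbb R^7$. Thus $\Theta=\Theta[\Phi]$ at each point, and $\Phi$ is constant along $T$ because $\Theta$ is. ∎

### 0.4. Analytic tools

The Cauchy–Kovalevskaya theorem says that an analytic system $\partial_tu=F(x,u,\partial_xu)$ with analytic initial data has an analytic solution near each point of $t=0$. The Taylor series of the solution in $t$ is determined by the data. It will be used in the following form.

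**Lemma 2.** *Let $Z$ be an analytic manifold and $U$ an open subset of a direct sum of bundles $\Lambda^pT^*Z$. Let $b$ be an analytic map over $Z$ from $U$ to the corresponding sum of the bundles $\Lambda^{p-1}T^*Z$. Every closed analytic section $\chi_0$ of $U$ extends to an analytic family $\chi_t$, defined near $Z\times\{0\}$ in $Z\times\mathbb R$, such that*

$$\chi_t+dt\wedge b(\chi_t)$$

*is closed. The family is unique near $Z\times\{0\}$.*

*Proof.* The closure conditions are $\partial_t\chi_t=d_Z\,b(\chi_t)$ and $d_Z\chi_t=0$. The first is a Cauchy–Kovalevskaya system. Its local solutions, on sets $V\times(-\varepsilon,\varepsilon)$, have the same Taylor series in $t$ and hence agree on overlaps. The first condition also gives $\partial_t\,d_Z\chi_t=0$, so the second follows from $d_Z\chi_0=0$. ∎

Complex-valued forms are treated here as pairs of real forms.

The only other analytic input is Bochner's theorem [Bo]: on a closed analytic Riemannian manifold, every smooth differential form is a uniform limit of analytic ones.

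## 1. Closed Structures

Let $(L,g)$ be a closed analytic Riemannian manifold of dimension 3 or 4. Put $M=L\times\mathbb R^3$, identify $L$ with $L\times\{0\}$, and let $r(p,y)=(p,-y)$. Set

$$M_1=\{y^2=y^3=0\},\qquad M_2=\{y^3=0\},\qquad P=TL\oplus\mathbb R\,\partial_{y^1}\subset TM.$$

Let $\Phi_0$ be an analytic structure on $M$ that has metric $g+|dy|^2$, is invariant under translations in $y$, and satisfies $r^\#\Phi_0=\Phi_0$. It need not be closed. Let $W$ be the bundle of pairs of forms on $P$ of the same degrees as $\Phi_0$, the second form being complex in the SU(3) case.

**Proposition.** *Suppose that*

1. *at each $x\in M$, the map $GL(T_xM)\to W_x$ given by $A\mapsto(A^*\Phi_0)|_P$ is a submersion at $A=I$;*
2. *there is a closed analytic pair $\chi$ on $M_1$ that equals $\Phi_0|_P$ along $L$ and satisfies $r^\#\chi=\chi$.*

*Then some neighborhood $N=L\times\{|y|<\varepsilon\}$ carries a closed structure $\Phi$ such that $r^\#\Phi=\Phi$ and $\Phi=\Phi_0$ at the points of $L$.*

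*Proof.* Since $L$ and $T$ are compact, domains can be shrunk to the form $|y|<\varepsilon$. This will be done without further comment.

**Step 1: extension to $M_2$.** Let $Q\subset\operatorname{End}(TM)$ be the orthogonal complement of the kernel of the differential in hypothesis 1. It is an analytic, translation-invariant subbundle. For small $\delta$, consider the class of structures

$$\mathcal S=\{(I+B)^*\Phi_0 : B\in Q,\ |B|<\delta\}.$$

By the inverse function theorem, restriction to $P$ identifies $\mathcal S$ analytically with a neighborhood $U$ of $\Phi_0|_P$ in $W$. The class $\mathcal S$ is preserved by $r^\#$, because $r$ is an isometry that preserves $P$ and $r^\#\Phi_0=\Phi_0$.

For $\Psi\in\mathcal S$, define $b(\Psi|_P)=(\iota_{\partial_{y^2}}\Psi)|_P$. Then the restriction of $\Psi$ to $TM_2$ is

$$\Psi|_P+dy^2\wedge b(\Psi|_P).$$

Apply Lemma 2 with $Z=M_1$, $t=y^2$ and initial value $\chi$, which lies in $U$ near $L$. It gives a unique analytic section $\Psi$ of $\mathcal S$ over $M_2$, near $L$, whose pullback to $M_2$ is closed and whose pullback to $M_1$ is $\chi$.

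The section $r^\#\Psi$ has the same properties, so $r^\#\Psi=\Psi$. Along $L$ we have $\Psi|_P=\Phi_0|_P$, and hence $\Psi=\Phi_0$.

**Step 2: extension to $M\times T$.** Now take $Z=M_2\times T$ and $t=y^3$. Write $\Theta[\Phi_0]=\hat\alpha+dt\wedge\hat\beta$, with $\hat\alpha$ and $\hat\beta$ forms on $Z$, and consider the class

$$\mathcal C=\{C^*\hat\alpha+dt\wedge C^*\hat\beta : C\in GL^+(TZ)\}.$$

Its members are Cayley forms for which $\partial_t$ is a unit normal to $TZ$. It is preserved by $T$ and, by (4), by $r$. By (a), the forms $C^*\hat\alpha$ fill an open subset of $\Lambda^4T^*Z$, on which $b(C^*\hat\alpha)=C^*\hat\beta$ is a well-defined analytic map.

Let $\alpha_0$ be the pullback of $\Theta[\Psi]$ to $Z$. It is closed by Step 1, and it is invariant under $T$ and $r$. It equals $\hat\alpha$ along $L\times T$, so nearby it lies in the domain of $b$. Lemma 2 gives a unique closed analytic section

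$$\Theta=\alpha_t+dt\wedge\beta_t$$

of $\mathcal C$ with initial value $\alpha_0$. By uniqueness, $\Theta$ is invariant under $T$ and $r$. Along $L\times T$ it equals $\Theta[\Phi_0]$.

**Step 3: splitting off $T$.** Let $\vartheta$ be one of the coordinates on $T$, let $K=\partial_\vartheta$, and let $\kappa$ be the 1-form dual to $K$ in the metric of $\Theta$. I claim that $\kappa=d\vartheta$.

Since $K\perp\partial_t$, the form $\kappa$ is a family of 1-forms on $Z$, and $d\kappa=d_Z\kappa+dt\wedge\dot\kappa$. The forms $\Theta$ and $\Theta[\Psi]$ have the same pullback to $Z$, so by (a) they induce the same metric there. Hence the claim holds at $t=0$.

The field $K$ preserves $\Theta$, so it is Killing and $2\langle\nabla_uK,v\rangle=d\kappa(u,v)$. In an orthonormal basis $f_1,\dots,f_7$ of $TZ$, with dual basis $f^i$, this reads

$$2\nabla_{f_i}K=\sum_j d_Z\kappa(f_i,f_j)\,f_j-\dot\kappa(f_i)\,\partial_t.$$

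By (C3), $\nabla\Theta=0$, so

$$0=\mathcal L_K\Theta=dt\wedge\iota_{\nabla_{\partial_t}K}\Theta+\sum_i f^i\wedge\iota_{\nabla_{f_i}K}\Theta.$$

Restricting this identity to $TZ$ gives

$$\dot\kappa\wedge\beta_t=\sum_{i,j}d_Z\kappa(f_i,f_j)\,f^i\wedge\iota_{f_j}\alpha_t.$$

By (b), it follows that $\dot\kappa=\ell(d_Z\kappa)$, where $\ell$ is pointwise linear with analytic coefficients. Thus $\mu=\kappa-d\vartheta$ satisfies $\dot\mu=\ell(d_Z\mu)$ and vanishes at $t=0$. By induction, all its $t$-derivatives vanish at $t=0$. Since $\mu$ is analytic, $\mu=0$, which proves the claim.

Lemma 1 now gives $\Theta=\Theta[\Phi]$ for a structure $\Phi$ on a neighborhood $N$ of $L$. Since $\Theta$ is closed, so is $\Phi$. Since $r^*\Theta=\Theta$, equation (4) gives $r^\#\Phi=\Phi$. Finally, $\Phi=\Phi_0$ along $L$ by Step 2. ∎

To verify hypothesis 1, note that every element of $GL(P_x)$ extends to $T_xM$. The image of the differential therefore contains the tangent space to the $GL(P_x)$-orbit of $\Phi_0|_P$. The dimension of this orbit will be found from the stabilizer, which must preserve, for each form $\sigma$ in the pair, its space of *divisors*

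$$\{\xi\in P_x^* : \xi\wedge\sigma=0\}.$$

## 2. Special Lagrangian Realization

**Theorem 1** (Bryant). *For any closed, oriented, analytic Riemannian 3-manifold $(L,g)$, there is a Calabi–Yau 3-fold $(N,\omega,\Upsilon)$ with a real structure whose fixed locus is special Lagrangian and is isometric to $(L,g)$, with its given orientation.*

*Proof.* By Stiefel's theorem, $L$ is parallelizable [MS]. Approximate an oriented coframing by an analytic one and apply the Gram–Schmidt process. This gives an analytic, oriented, orthonormal coframing $e^1,e^2,e^3$. Formula (1) then defines a structure $\Phi_0$ on $M$ of the kind required in §1. With $z=e^1+i\,dy^1$,

$$\Phi_0|_P=(e^1\wedge dy^1,\ z\wedge e^{23}).$$

Hypothesis 2 is satisfied by

$$\chi=\bigl(-d(y^1e^1),\ e^{123}+i\,d(y^1e^{23})\bigr).$$

For hypothesis 1, note that $\dim W_x=6+2\cdot4=14$. The real divisors of the two forms in $\Phi_0|_P$ are the planes $\langle e^1,dy^1\rangle$ and $\langle e^2,e^3\rangle$. An element of the stabilizer therefore acts on $P_x^*$ as $C_1\oplus C_2$, with

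$$\det C_1=1,\qquad(\det C_2)\,C_1z=z.$$

Taking real and imaginary parts shows that $C_1$ is the scalar $(\det C_2)^{-1}$, which must then be $\pm1$. So the stabilizer has identity component $SL(2,\mathbb R)$, and the orbit has dimension $16-3=13$.

On this orbit the square of the 2-form vanishes. On the other hand, the substitution $dy^2\mapsto dy^2+s\,e^3$ changes $\omega_0|_P$ to $e^1\wedge dy^1+s\,e^{23}$, whose square has nonzero derivative at $s=0$. This supplies a fourteenth direction, so hypothesis 1 holds.

The Proposition gives a Calabi–Yau structure on $N$ for which $r$ is a real structure with fixed locus $L$. Along $L$ this structure equals $\Phi_0$. Hence it induces the metric $g$, and $\Upsilon$ pulls back to the volume form $e^{123}$. ∎

*Remark (The Monge–Ampère approach).* For Theorem 1 alone, Doicu's method [Do] applies the Cauchy–Kovalevskaya theorem only once, after importing a complexification of $L$ and a Kähler potential that induces $g$. Neither is needed here, and Theorem 1 costs only the computation above beyond what Theorem 2 requires.

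## 3. Coassociative Realization

**Theorem 2** (Bryant). *For any closed, oriented, analytic Riemannian 4-manifold $(L,g)$ with $\Lambda^2_+T^*L$ trivial, there is a $G_2$-manifold $(N,\phi)$ with an anti-$G_2$ involution whose fixed locus is coassociative and is isometric to $(L,g)$, with its given orientation.*

*Proof.* Approximate a framing of $\Lambda^2_+T^*L$ by analytic 2-forms, take self-dual parts, and apply the Gram–Schmidt process. This gives analytic self-dual forms $\Omega_1,\Omega_2,\Omega_3$ with $\Omega_i\wedge\Omega_j=2\delta_{ij}\mathrm{vol}_g$.

The homomorphism $SO(4)\to SO(\Lambda^2_+)$ is onto. So, after reversing the sign of $\Omega_3$ on some components of $L$ if necessary, the triple has the form (2) in some oriented orthonormal coframe at each point. Formula (3), with $e^{0123}=\mathrm{vol}_g$, then defines a global structure $\Phi_0$ on $M$ of the kind required in §1, and

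$$\Phi_0|_P=(-dy^1\wedge\Omega_1,\ \mathrm{vol}_g).$$

Hypothesis 2 is satisfied by

$$\chi=\bigl(-d(y^1\Omega_1),\ \mathrm{vol}_g\bigr).$$

For hypothesis 1, note that $\dim W_x=10+5=15$. The divisors of the two forms in $\Phi_0|_P$ are $\mathbb R\,dy^1$ and $T^*L$. An element of the stabilizer therefore acts on $P_x^*$ as $\lambda\oplus C$, with

$$\lambda\,C\Omega_1=\Omega_1,\qquad\det C=1.$$

Squaring the first equation gives $\lambda^2=1$. So the stabilizer has identity component $Sp(4,\mathbb R)$, of dimension 10. The orbit has dimension $25-10=15$, and hypothesis 1 holds.

The Proposition makes $N$ a $G_2$-manifold on which $r$ is an anti-$G_2$ involution with fixed locus $L$. Along $L$ the structure equals $\Phi_0$. Hence it induces the metric $g$, and $\psi=*\phi$ pulls back to $\mathrm{vol}_g$. ∎

*Remark (Relation to the polar spaces).* The dimensions 14 and 15 are the codimensions $c_4$ for SU(3) and $c_5$ for $G_2$ computed in [Br2]. Hypothesis 1 says that these are as large as the degrees of the forms permit, which is why Step 1 has no compatibility conditions. The orthogonal complement $Q$ plays the part of a restraining manifold. Since it is defined without a choice of frame, it needs no special treatment when $L^4$ is not parallelizable.
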